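# Fast Uncoupled Learning towards Rationalizability: Rates, Barriers, and Shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how quickly uncoupled agents with noisy bandit feedback can stop playing iteratively dominated actions. Consider $N$ agents with $K$ actions each, dominance gap $\Delta$ and elimination length $L$. We give an anytime rule whose last iterate puts probability $\tilde O(LNK/(\Delta^2t))$ on such actions. The exponent of $t$ is optimal. We also show that every uncoupled protocol needs $\Omega(\min\{L,N\}NK/\Delta^2)$ rounds, which determines the complexity up to logarithms when $L=O(N)$. Wang, Kong, Bai and Jin conjectured that the minimax complexity is $\Theta(LNK/\Delta^2)$ for all $L$. We disprove this with an uncoupled rule that needs only $K\,(N\log K/\Delta)^{O(1/\Delta)}$ rounds, however large $L$ is.

## 1 Introduction

Two results describe what is known about learning rationalizable behavior (Bernheim, 1984; Pearce, 1984) from bandit feedback. Wu, Xu and Yao (2021) showed that many no-regret algorithms need exponentially many rounds. Their algorithm Exp3-DH reduces the probability of iteratively dominated actions to $\varepsilon$ in polynomially many rounds. They asked for a faster uncoupled algorithm and for a lower bound.

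Wang, Kong, Bai and Jin (2023) then obtained $\tilde O(LNK/\Delta^2)$ rounds by letting the agents take turns at estimating best responses. This needs a division of roles, which Wu et al. exclude. Wang et al. also proved a lower bound of $\Omega(NK/\Delta^2)$ and conjectured that their upper bound is minimax optimal for every $L$. This leaves the following question.

> *How many rounds do uncoupled agents need to reach rationalizability, and must they pay for every step of the elimination?*

There are two obstacles. First, an agent who explores disturbs everyone else's estimates. We remove this bias by exploring at several rates and extrapolating to rate zero. Second, best responses may advance only one step of the elimination at a time. We show that an agent can skip steps by reusing actions that are good against long stretches of recent play.

**Contributions.** The table omits logarithmic factors and takes the noise variance to be constant.

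| Result | Rounds | Setting |
|---|---|---|
| Wu et al. | $\max\{N^3,K^{1.5}\}L^{1.5}/\min\{\varepsilon,\Delta\}^3$ | identical rules, anytime |
| Wang et al. | $LNK/\Delta^2$ | assigned turns, $N,\Delta$ known |
| Theorem 2 | $LNK/(\Delta^2\varepsilon)$ | identical rules, anytime |
| Corollary 2 | $LNK/\Delta^2$ | identical rules, $N,\Delta$ known |
| Theorem 3 | $K(N\log K/\Delta)^{O(1/\Delta)}$ | identical rules, $N,\Delta$ known |
| Theorem 1 | $\Omega(\min\{L,N\}NK/\Delta^2)$ | every uncoupled protocol |

Theorem 2 improves the main theorem of Wu et al., and Theorem 1 is the first lower bound we know of that grows with $L$. Together they show that the conjectured rate is correct for uncoupled protocols when $2\le L=O(N)$. Theorem 3 shows that it is false in general, even for centralized algorithms. We do not determine the exact rate when $L\gg N$; Section 8 states the remaining gap.

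## 2 Additional Related Work

**Learning and Iterated Dominance.** Nisan and Zerah (2026) prove asymptotic, time-averaged elimination for a broad class of learners. Piliouras et al. (2026) show that optimal regret rates do not rule out dominated play. For Nash equilibria of zero-sum games, uncoupled last-iterate rates under bandit feedback are much slower than ours (Cai et al., 2023; Fiegel et al., 2025).

**Elimination and Extrapolation.** Our first algorithm combines the iterated best responses of Wang et al. with phased elimination (Even-Dar et al., 2006). Liu et al. (2024) studied the last-iterate behavior of phased elimination for one agent. Our estimator uses Richardson extrapolation and the median of means (Nemirovsky and Yudin, 1983). Cortez, Eichhorn and Yu (2022) used polynomial extrapolation in a treatment probability to handle interference in experiments.

**Learning on Many Time Scales.** Our second algorithm is inspired by the multi-scale swap-regret algorithms of Dagan et al. (2024) and Peng and Rubinstein (2024), which also trade dependence on $K$ for exponential dependence on accuracy. Their guarantees do not suffice here, since an approximate correlated equilibrium can be supported on iteratively dominated actions (Wu et al., 2021). We also use multiplicative weights (Freund and Schapire, 1999) and sparse approximation of mixed strategies (Althöfer, 1994; Lipton and Young, 1994).

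## 3 Preliminaries

There are $N\ge2$ agents. Agent $n$ has an action set $\mathcal A_n$ of size $K\ge2$ and a payoff function $u_n:\prod_i\mathcal A_i\to[-1,1]$, extended linearly to distributions. Actions of different agents are regarded as distinct.

**Iterated Elimination with a Gap.** Fix $\Delta\in(0,1]$ and put $E_0=\varnothing$. Following Wang et al., an action $a\in\mathcal A_n$ belongs to $E_l$ if some mixed strategy $x$ satisfies
$$u_n(x,a_{-n})\ge u_n(a,a_{-n})+\Delta$$
for every $a_{-n}$ containing no action of $E_{l-1}$. These sets increase with $l$. The *elimination length* $L$ is the least $l$ with $E_{l+1}=E_l$, and we write $E=E_L$. Note that $L<NK$.

An action outside $E$, or a profile of such actions, is *$\Delta$-rationalizable*. If $\Delta$ is at most the gap parameter of Wu et al., then $E$ consists of all iteratively strictly dominated actions, and $L$ is at most their $L_0$.

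**Problem Setup.** In round $t$, the agents choose a profile $a(t)$, and agent $n$ observes only $u_n(a(t))+\xi_{n,t}$. Conditionally on the past and on all choices made in round $t$, the noise has mean zero and variance at most $\sigma^2$. We write $V=1+\sigma^2$.

A protocol is *uncoupled* if each agent acts only on her own past actions and observations and on random coins (cf. Foster and Young, 2006). Our lower bound also allows index-dependent rules and a public random seed, so it covers the algorithm of Wang et al. Our algorithms use neither. Like Exp3-DH, they use the round number.

**Learning Goals.** Let $p_a(t)$ be the probability, given the past, that action $a$ is played in round $t$. As in Wu et al., $a$ is *$\varepsilon$-essentially eliminated* at round $t$ if $p_a(t)\le\varepsilon/(4NK)$. We want this for every $a\in E$ and every sufficiently late round. Throughout, $\delta\in(0,1/2]$ is a failure probability.

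## 4 On the Length of Iterated Elimination

### 4.1 A Key Property

The *level* $\ell(a)$ of an action is the least $l$ with $a\in E_l$, or $\infty$ if there is none. Every finite level is at most $L$. The following observation also underlies the algorithm of Wang et al.

**Lemma 1.** *Let $\mu$ be a distribution over profiles $a_{-n}$ whose actions all have level at least $l$, where $1\le l\le\infty$. If*
$$u_n(a,\mu)>\max_{a'}u_n(a',\mu)-\Delta,$$
*then $\ell(a)\ge l+1$, with $\infty+1=\infty$.*

*Proof.* Suppose $\ell(a)=k$ is finite and $k\le l$. The support of $\mu$ avoids $E_{k-1}$. Hence some $x$ has $u_n(x,\mu)\ge u_n(a,\mu)+\Delta$, a contradiction. ∎

### 4.2 A Notable Example

A constant gap does not force a short elimination. Consider the symmetric two-player game on $\{1,\dots,K\}$ with
$$u(K,b)=\tfrac12,\qquad u(a,b)=\mathbf 1[a=b+1]\quad(a<K).\tag{1}$$
Let $\Delta\le1/2$ and $l<K$. Once actions $1,\dots,l-1$ are removed, action $l$ earns $0$ and is dominated by $K$. Each $a$ with $l<a<K$ is still a best response to $a-1$, and $K$ is a best response to itself. Thus $L=K-1$.

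## 5 Formal Barriers for Uncoupled Protocols

In this section the actions are $0,\dots,K-1$. Observations are Bernoulli variables with mean $u_n(a(t))$, conditionally independent across agents and rounds. The *plain game* $\mathcal G_0$ has payoffs $u_n(a)=\frac12+\Delta\mathbf 1[a_n=0]$, so its elimination length is one.

### 5.1 Relay Games

**Definition 1.** Partition the agents into *guards*, *bystanders* and *runners* $i_1,\dots,i_m$. Give each runner $i_l$ a special action $a_l^*\ne0$. Let $F_0$ be the set of profiles in which all guards play $0$, and let
$$F_l=\{a\in F_{l-1}:a_{i_l}=a_l^*\}.$$
For $0\le j\le m$, the *relay game* $\mathcal G_j$ has payoffs
$$u_n(a)=\tfrac12+\Delta\mathbf 1[a_n=0]+2\Delta\sum_{l=1}^{j}\mathbf 1[n=i_l,\ a\in F_l].$$

The case of one runner is essentially the instance behind the lower bound of Wang et al.

In $\mathcal G_m$, the first elimination step removes every nonzero action other than the special ones. Once the guards and $i_1,\dots,i_{l-1}$ have one action left, $a_l^*$ beats $0$ by $\Delta$. So runner $i_l$ loses action $0$ by step $l+1$. The elimination length is therefore at most $m+1$, and exactly one profile survives.

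### 5.2 The Cost of Exploration

Let $X(T)$ be the expected number of rounds $t\le T$ in which a protocol, run in the plain game, plays a dominated action.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $N\ge72$, $L\ge2$ and $\Delta\le1/4$. Suppose an uncoupled protocol satisfies*
$$X(T)\le c\min\{L,N\}\,NK/\Delta^2 .$$
*Then in some game of elimination length at most $L$, the profile $a(T)$ is $\Delta$-rationalizable with probability at most $1/2$.*

**Corollary 1.** *Under the same conditions on $N,L,\Delta$:*

1. *Every uncoupled protocol needs more than $c\min\{L,N\}NK/\Delta^2$ rounds to succeed with probability above $1/2$ in all games of length at most $L$.*
2. *Put $T_0=\beta NK/\Delta^2$, where $\beta>0$. Suppose that in the plain game, for every $t$, the protocol plays a dominated action in round $t$ with probability at most $T_0/t$. Then the conclusion of Theorem 1 holds whenever $T_0\le T\le T_0\exp(c\min\{L,N\}/\beta-1)$.*

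*Proof.* Use $X(T)\le T$ for the first claim and $X(T)\le T_0(1+\ln(T/T_0))$ for the second. ∎

The next bound concerns the asymptotic rate. Its proof follows Lai and Robbins (1985) and appears in Appendix A.

**Proposition 1.** *Let $\Delta\le1/8$. For every protocol, even a centralized one, some game with $L\le2$ satisfies*
$$\limsup_{t\to\infty}\ t\cdot\Pr[a(t)\text{ is not }\Delta\text{-rationalizable}]\ge\frac{N(K-1)}{11\Delta^2}.$$

### 5.3 Proof of Theorem 1

**Overview of the Proof.** Until her bonus appears, a runner cannot tell herself apart from a bystander. She is therefore unlikely to find her special action before many bystanders have explored theirs. This exploration must be repeated for each runner, and it counts only while no guard is exploring. Guards and bystanders behave exactly as in the plain game, so $X(T)$ limits the total amount.

**Step 1: Preparations.** Put
$$\eta=\tfrac1{18},\quad w=\lfloor N/4\rfloor,\quad m=\min\{L-1,w\},\quad \kappa=K-1,\quad s=\lceil\eta^2/(8\Delta^2)\rceil .$$
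Assign the roles uniformly at random, with $m$ runners and a set $B$ of $w$ bystanders. At least $N/2$ agents are guards. Choose the special actions independently and uniformly. Write $\Pr_j$ for probability in $\mathcal G_j$, including this random choice. For a small enough absolute constant $c$, the hypothesis gives
$$X(T)\le\eta^3mw\kappa s/8.\tag{2}$$

Let $\tau_l$ be the round of the $s$-th visit to $F_l$, or $\infty$ if there are fewer than $s$ visits by round $T$. Then $\tau_0\le\dots\le\tau_m$.

The *$l$-th transcript* consists of the roles, the special actions, all actions played through round $\min\{\tau_l,T\}$, and all observations before that round. The games $\mathcal G_l$ and $\mathcal G_{l-1}$ differ only in the observations of $i_l$ on $F_l$. The transcript contains at most $s-1$ of these, each with relative entropy
$$\mathrm{kl}(\tfrac12+2\Delta\,\|\,\tfrac12)\le16\Delta^2.$$
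By the chain rule and Pinsker's inequality, every event $A$ determined by this transcript satisfies
$$\Pr\nolimits_l[A]\le\Pr\nolimits_{l-1}[A]+\sqrt{8(s-1)\Delta^2}\le\Pr\nolimits_{l-1}[A]+\eta.\tag{3}$$

**Step 2: Few Runners Are Fast.** For $n\in B\cup\{i_l\}$ and $a\ne0$, let $\tau_l(n,a)$ be the round of the $s$-th visit to $F_{l-1}$ in which $n$ plays $a$, with the same convention. Thus $\tau_l=\tau_l(i_l,a_l^*)$.

Call runner $l$ *fast* if $\tau_l\le T$ and fewer than $\eta w\kappa$ pairs $(n,a)$ with $n\in B$ satisfy $\tau_l(n,a)\le\tau_l$. This event is determined by the $l$-th transcript.

In $\mathcal G_{l-1}$, condition on the guards, the earlier runners and their special actions, the set $B\cup\{i_l\}$, and the entire play. The pair $(i_l,a_l^*)$ remains uniform among its $(w+1)\kappa$ possible values.

At most $\eta w\kappa+\kappa$ of these values make runner $l$ fast. To see this, take such a value $(n,a)$ with the largest $\tau_l(n,a)$. Fewer than $\eta w\kappa$ of the values in question belong to other agents, and at most $\kappa$ belong to $n$. Since $w\ge1/\eta$, we obtain $\Pr_{l-1}[l\text{ is fast}]\le2\eta$. By (3), $\Pr_l[l\text{ is fast}]\le3\eta$.

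We now use uncoupledness. The observations of the guards, the bystanders and $i_1,\dots,i_l$ depend only on these agents' actions, in the same way in $\mathcal G_l$ and $\mathcal G_m$. Their joint play therefore has the same law in both games. Hence $\Pr_m[l\text{ is fast}]\le3\eta$, and Markov's inequality gives
$$\Pr\nolimits_m[\text{at least }m/2\text{ runners are fast}]\le6\eta.\tag{4}$$

**Step 3: Useful Exploration Is Scarce.** If $a(t)\in F_0$, let $D_t$ be the number of bystanders playing a nonzero action in round $t$. Otherwise put $D_t=0$. Let $W=\sum_{t\le T}D_t^2$. Again by uncoupledness, $W$ has the same law in $\mathcal G_m$ and $\mathcal G_0$.

In $\mathcal G_0$, the play is independent of the roles. If $r$ agents play nonzero actions in a round, the probability that none is a guard is at most $2^{-r}$. Since $r^22^{-r}\le2$, we have $\mathbb EW\le2X(T)$. By (2) and Markov's inequality, with probability at least $1-\eta$,
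$$W\le\eta^2mw\kappa s/4.\tag{5}$$

Suppose that (5) holds, that $\tau_m\le T$, and that fewer than $m/2$ runners are fast. For each runner $l$ who is not fast,
$$\sum_{t\le\tau_l:\ a(t)\in F_{l-1}}D_t\ge\eta w\kappa s.$$
Exactly $s$ rounds in this sum satisfy $t\le\tau_{l-1}$. By Cauchy–Schwarz and $m\le w$, they contribute at most $\sqrt{sW}\le\eta w\kappa s/2$. Therefore
$$\sum_{\tau_{l-1}<t\le\tau_l}D_t\ge\eta w\kappa s/2.$$
These intervals are disjoint, so $W\ge\sum_tD_t>\eta mw\kappa s/4$. This contradicts (5). Together with (4), it follows that $\Pr_m[\tau_m\le T]\le7\eta$.

**Step 4: Concluding the Proof.** Let $A$ be the event that $\tau_m>T$ and that $i_m$ is the only member of $B\cup\{i_m\}$ playing a nonzero action in round $T$. It is determined by the $m$-th transcript. The symmetry used in Step 2 gives $\Pr_{m-1}[A]\le1/(w+1)\le\eta$. By (3), $\Pr_m[A]\le2\eta$.

If $a(T)$ is the surviving profile of $\mathcal G_m$, then either $\tau_m\le T$ or $A$ occurs. The success probability is thus at most $9\eta=1/2$. Some fixed choice of roles and special actions attains this bound. ∎

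## 6 Ext-BR and its Efficiency towards Rationalizability

### 6.1 The Extrapolated Best Response (Ext-BR) Algorithm

Each agent holds an *anchor* $b_n$, which she plays when she is not exploring. She wants to estimate $u_n(\cdot,b_{-n})$ while the others also explore. For an integer $d\ge1$ and $1\le j\le d$, put
$$z_j=\frac{j^2}{d^2},\qquad c_j=\prod_{i\ne j}\frac{z_i}{z_i-z_j}.$$
The $c_j$ are the weights that extrapolate a polynomial from $z_1,\dots,z_d$ to zero.

> **Probe$(S,b;\,q,d,m,G)$**, for an action set $S$, an anchor $b$ and a rate $q\le1/K$.
>
> 1. Play $G$ groups of $m$ cycles, each cycle lasting $d$ rounds.
> 2. In round $j$ of a cycle, choose each $a\in S$ for *testing* with probability $z_jq$, and play the chosen action. With the remaining probability, test nothing and play $b$.
> 3. In each group, let $Y_a$ be the sum of $\frac{c_j}{mz_jq}\times(\text{observed payoff})$ over the rounds in which $a$ was tested.
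> 4. Return the median $\hat u(a)$ of the $G$ values of $Y_a$.

**Lemma 2.** *Suppose all agents probe simultaneously with common parameters satisfying*
$$NKq\le\tfrac14,\qquad2^{-d}\le\alpha/2,\qquad qm\ge224\,d^2V/\alpha^2.$$
*Conditionally on the past, with probability at least $1-NK2^{-G/2}$, every returned estimate satisfies $|\hat u_n(a)-u_n(a,b_{-n})|\le\alpha$.*

The proof is in Appendix B. The point is that the total exploration rate $NKq$ may be constant. Without extrapolation, it would have to be $O(\alpha)$ to control the bias.

> **Ext-BR**, with inputs $K,\sigma,\delta$ and an integer $\beta\ge1$.
>
> Start with any anchor and play it in round 1. Stage $k\ge1$ occupies rounds $2^k,\dots,2^{k+1}-1$. Put
> $$G_k=\lceil2\log_2(4^k/\delta)\rceil,\qquad m_k=\Big\lfloor\frac{2^k}{\beta k^2G_k}\Big\rfloor,\qquad q_{k,r}=\frac{224k^2V4^r}{m_k}.$$
> If $m_k\ge1$, perform the following *epoch* $\beta$ times.
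>
> 1. Set $S=\mathcal A_n$.
> 2. For $r=1,\dots,k$, run Probe$(S,b_n;q_{k,r},k,m_k,G_k)$ and delete from $S$ every $a$ with $\hat u(a)<\max_{a'\in S}\hat u(a')-2\cdot2^{-r}$. If $Kq_{k,r}>1$, instead play $b_n$ for the duration of this probe.
> 3. Choose any element of $S$ as the new anchor.
>
> Play the anchor in all remaining rounds of the stage.

The epochs use $\beta k^2G_km_k\le2^k$ rounds, so they fit within the stage.

### 6.2 Efficient Convergence of Ext-BR

For a sufficiently large absolute constant $C$, define
$$\epsilon(t)=\frac{C\beta NKV\log^5(t/\delta)}{\Delta^2t}.$$
Let $t_0\ge2$ be the least integer such that $\epsilon(t)\le1$ for all $t\ge t_0$. Then $t_0=\tilde O(\beta NKV/\Delta^2)$.

**Theorem 2.** *Suppose all agents run Ext-BR. Fix any $\Delta\in(0,1]$, let $L$ be the corresponding elimination length, and put $T^*=2^{\lceil L/\beta\rceil+1}t_0$. For each $T\ge T^*$, with probability at least $1-\delta T^*/T$, the following holds in every round $t\ge T$: all anchors are $\Delta$-rationalizable, and*
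$$p_a(t)\le\frac{\epsilon(t)}{4NK}\qquad\text{for all }a\in E.$$

For $\beta\ge L$ we have $T^*\le4t_0$, which gives the following consequences.

**Corollary 2.** *Let $\beta\ge L$.*

1. *With probability at least $1-\delta$, every action in $E$ stays $\varepsilon$-essentially eliminated after $\tilde O(\beta NKV/(\Delta^2\varepsilon))$ rounds, where $\varepsilon\in(0,1]$.*
2. *The unconditional probability that $a(t)$ is not $\Delta$-rationalizable is $\tilde O(\beta NKV/(\Delta^2t))$.*
3. *Agents who know $N$ and $\Delta$ may commit to their anchors at round $4t_0=\tilde O(\beta NKV/\Delta^2)$. With probability at least $1-\delta$, they never play an action of $E$ again.*

**Parameter Choices.** Ext-BR does not use $N$, $\Delta$ or $\varepsilon$. Unlike Exp3-DH, it takes $\delta$ and a bound on $\sigma$ as inputs. The guarantee for Exp3-DH decays as $t^{-b}$ for a chosen $b<1$, and its recommended choice is $b=1/3$. Ext-BR attains the exponent $1$, which is optimal by Proposition 1.

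Both algorithms have a parameter $\beta$ that should be comparable to $L$, and both guarantees deteriorate exponentially in $L/\beta$. Corollary 1 shows that an exponential tradeoff of this kind is unavoidable for $L\le N$.

### 6.3 Proof of Theorem 2

**Overview of the Proof.** Only the probes up to accuracy about $\Delta$ need to be correct. They raise the level of every anchor in each epoch. Later probes may be arbitrarily wrong, but they only choose among actions that have already passed. This is why the agents need not know $N$ or $\Delta$.

**Step 1: Preparations.** Let $r^*$ be the least integer with $4\cdot2^{-r^*}<\Delta$. Then $r^*\ge1$ and $2^{r^*}\le8/\Delta$. Put
$$\rho_k=\frac{28672\,\beta NKVk^4G_k}{\Delta^22^k}.$$
Choose $C$ so that $4\rho_k\le\epsilon(t)$ throughout stage $k$.

Consider a stage with $2^k\ge t_0$, so that $\rho_k\le1/4$. This inequality implies
$$m_k\ge\frac{2^{k-1}}{\beta k^2G_k},\qquad k\ge2r^*,\qquad2^k\ge2\beta kNK.$$
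For $r\le r^*$, it follows that $NKq_{k,r}\le\rho_k\le1/4$ and $2^{-k}\le2^{-r}/2$. Thus Lemma 2 applies to probe $r$ with $\alpha=2^{-r}$. The probability that any of these probes fails in stage $k$ is at most
$$\beta kNK2^{-G_k/2}\le\delta2^{-k-1}.\tag{6}$$

**Step 2: Each Epoch Raises the Level.** Consider an epoch whose first $r^*$ probes are accurate. A best response $a^*$ to $b_{-n}$ survives all of them, because its estimate is within $2\cdot2^{-r}$ of the largest estimate. Every $a$ that survives probe $r^*$ therefore satisfies
$$u_n(a,b_{-n})\ge u_n(a^*,b_{-n})-4\cdot2^{-r^*}>u_n(a^*,b_{-n})-\Delta.$$
Suppose all anchors have level at least $l$. By Lemma 1, every survivor has level at least $l+1$. The same holds for the new anchors, since $S$ only shrinks and is never empty.

**Step 3: Concluding the Proof.** Let $k_2=\lfloor\log_2T\rfloor$ and $k_1=k_2-\lceil L/\beta\rceil$. Then $2^{k_1}\ge t_0T/T^*$. By (6), with probability at least $1-\delta2^{-k_1}\ge1-\delta T^*/T$, the first $r^*$ probes of every epoch are accurate from stage $k_1$ onward. Assume this event.

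Stages $k_1,\dots,k_2-1$ contain at least $L$ epochs. By Step 2, all anchors have infinite level from stage $k_2$ onward.

Now fix $a\in E$ and a round $t$ in a stage $k\ge k_2$. Action $a$ can be played only as a test. During the first $r^*$ probes of an epoch, this has probability at most $\rho_k/(NK)\le\epsilon(t)/(4NK)$. During the remaining probes, $a\notin S$ by Step 2. ∎

## 7 Rec-BR and Shortcuts through Long Eliminations

### 7.1 The Recycled Best Response (Rec-BR) Algorithm

Our second algorithm tries to use few *distinct* anchors. To make reuse possible, an anchor may respond to a belief over several recent profiles. Put
$$h=\Delta/7,\qquad J=\lfloor2/h\rfloor+1,\qquad\Theta=\{-1+ih:0\le i<J\},$$
$$U=1+2h^{-2}\ln K,\qquad M=\lceil2h^{-2}\ln(2K^N)\rceil,\qquad R=\lceil4NJ^2UM\rceil,\qquad\Lambda=R^J.$$

A *run* consists of epochs $1,\dots,\Lambda$. For $0\le j\le J$, divide it into consecutive *$j$-blocks* of length $R^j$. Let $I_j(s)$ consist of the epochs up to $s$ in the $j$-block containing $s$. These windows grow with $j$.

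Each agent keeps a *record* for every triple $(j,B,\theta)$, where $0\le j<J$, $B$ is a $(j+1)$-block and $\theta\in\Theta$. We call $j$ its *scale*. A record holds a distribution $x$ over her actions, initially uniform. It also holds a *list*: an infinite sequence of independent draws from $x$, generated as needed.

> **Rec-BR**, with inputs $N,K,\Delta,\sigma,\delta$.
>
> Start with any anchor. Perform $\lceil\log_2(2/\delta)\rceil$ runs, resetting the records but keeping the anchor between runs. Then play the final anchor forever. In epoch $s$ of a run:
>
> 1. Probe all actions, and clip the estimates to obtain $v^s\in[-1,1]^K$.
> 2. For $0\le j\le J$, compute
> $$\nu_j=\min_{y\in\operatorname{conv}\{v^r:\,r\in I_j(s)\}}\ \max_a y(a).$$
> 3. Choose $j<J$ and $\theta\in\Theta$ with $\theta\le\nu_{j+1}\le\nu_j<\theta+h$. Let $y$ attain $\nu_j$. Open the record $(j,B,\theta)$ with $s\in B$.
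> 4. While $\langle x,y\rangle<\theta-h$, multiply each $x(a)$ by $e^{hy(a)}$, renormalize, and replace the list by a fresh one.
> 5. Take as the new anchor the first action in the list with $y(a)\ge\theta-4h$.

With $P=\Lambda\lceil\log_2(2/\delta)\rceil$ denoting the total number of epochs, the probe parameters are
$$q=\frac1{4NK},\quad d=\lceil\log_2(2/h)\rceil,\quad m=\Big\lceil\frac{224d^2V}{qh^2}\Big\rceil,\quad G=\lceil2\log_2(2NKP/\delta)\rceil.$$

### 7.2 Convergence Independent of the Elimination Length

**Theorem 3.** *Suppose all agents run Rec-BR. In every game, they commit to a profile after at most*
$$VK\log^2(1/\delta)\left(\frac{N\log(2K)}{\Delta}\right)^{O(1/\Delta)}$$
*rounds. This profile is $\Delta$-rationalizable with probability at least $1-\delta$.*

**Corollary 3.** *The minimax sample complexity of finding a $\Delta$-rationalizable profile is not $\Theta(LNK/\Delta^2)$, even up to logarithmic factors.*

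*Proof.* Fix $N=2$, $\delta=1/10$ and any $\Delta\le1/2$. By (1), there are games with $L=K-1$. For this class, the conjectured complexity is $\Theta(K^2)$. Theorem 3 gives $K\operatorname{polylog}K$, since the observations in the model of Wang et al. lie in $[0,1]$ and so have $\sigma\le1/2$. ∎

For fixed $N$ and $\Delta<0.1$, Theorem 3 matches the $\Omega(NK/\Delta^2)$ bound of Wang et al. up to a power of $\log K$. For fixed $N,\sigma,\delta$, it gives $K^{1+o(1)}$ rounds whenever $\Delta\log K/\log\log K\to\infty$.

### 7.3 Proof of Theorem 3

**Overview of the Proof.** An anchor of finite level must have responded to an action of smaller level. Following these links backward produces distinct actions whose windows cover the whole run. But an agent uses few distinct actions at scale $j$ during a block of length $R^{j+1}$, and each of their windows has length at most $R^j$. For large $R$, they cannot cover the run.

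**Step 1: The Algorithm Is Well Defined.** The $J+1$ numbers $\nu_0\ge\dots\ge\nu_J$ lie in $[-1,1]$. Round them down to the $J$ points of $\Theta$. Two consecutive rounded values coincide, so line 3 is always possible.

We claim that each record is updated at most $2h^{-2}\ln K$ times. Take any finite sequence of updates to $(j,B,\theta)$, the last occurring in epoch $s$. At that epoch, $\nu_{j+1}\ge\theta$. By the minimax theorem, some distribution $x^*$ satisfies
$$\langle x^*,v^r\rangle\ge\theta\qquad\text{for all }r\in I_{j+1}(s).$$
Every vector $y$ used in these updates is a convex combination of these $v^r$, so $\langle x^*,y\rangle\ge\theta$. By Hoeffding's lemma, each update changes $\mathrm{KL}(x^*\|x)$ by
$$-h\langle x^*,y\rangle+\ln\sum_ax(a)e^{hy(a)}\le-h\theta+h(\theta-h)+\frac{h^2}2=-\frac{h^2}2.$$
The divergence starts at most at $\ln K$ and stays nonnegative, which proves the claim.

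Thus line 4 terminates, and each record has at most $U$ lists during a run. After line 4, some action in the support of $x$ has $y(a)\ge\theta-h$. So line 5 terminates almost surely.

**Step 2: Anchors Are Approximate Best Responses.** By Lemma 2, with probability at least $1-\delta/2$, all probes have error at most $h$. Call this event $\mathcal E$.

Write $b^r$ for the anchor profile in epoch $r$. For the vector $y=\sum_r\lambda_rv^r$ in line 3, let $\mu$ be the belief giving weight $\lambda_r$ to $b^r_{-n}$. On $\mathcal E$,
$$|y(a)-u_n(a,\mu)|\le h\qquad\text{for all }a.\tag{7}$$
The new anchor earns at least $\theta-5h$ against $\mu$, while every action earns less than $\theta+2h$. Since $7h=\Delta$, Lemma 1 applies. It has two consequences on $\mathcal E$:

- **(a)** If a run starts from a $\Delta$-rationalizable profile, all later anchors are $\Delta$-rationalizable.
- **(b)** If an anchor of finite level is chosen at scale $j$ in epoch $s$, then some $b^r$ with $r\in I_j(s)$ contains an action of strictly smaller level.

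**Step 3: Only a Short Part of Each List Is Used.** The opponents may react to earlier draws from a list, so we need a property that holds against all their profiles at once. Divide a list drawn from $x$ into consecutive batches of size $M$. Call a batch $a^1,\dots,a^M$ *representative* if
$$\frac1M\sum_{i=1}^Mu_n(a^i,a_{-n})\ge u_n(x,a_{-n})-h\qquad\text{for every }a_{-n}.$$
By Hoeffding's inequality and a union bound, a batch fails this condition with probability at most $K^Ne^{-Mh^2/2}\le1/2$.

The *prefix* of a list is its initial segment through the first representative batch. Conditionally on everything before the list is created, the prefix has expected length at most $2M$.

On $\mathcal E$, line 5 always selects from the prefix. Indeed, line 4 and (7) give $u_n(x,\mu)\ge\theta-2h$. By linearity, a representative batch contains an action with $u_n(a,\mu)\ge\theta-3h$. By (7), this action has $y(a)\ge\theta-4h$.

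For a given run, define
$$Z=\sum_{\text{lists of all agents}}R^{\text{scale of the list}}\times(\text{length of its prefix}).$$
Each agent has $J\Lambda/R^{j+1}$ records at scale $j$, each with at most $U$ lists. Conditionally on the history before the run,
$$\mathbb EZ\le N\sum_{j=0}^{J-1}\frac{J\Lambda}{R^{j+1}}\cdot U\cdot2M\cdot R^j=\frac{2NJ^2UM}{R}\Lambda\le\frac\Lambda2.$$
So each run has $Z<\Lambda$ with conditional probability at least $1/2$. With probability at least $1-\delta/2$, some run has $Z<\Lambda$.

**Step 4: Concluding the Proof.** Assume $\mathcal E$, and consider a run with $Z<\Lambda$. Suppose its final profile $b^{\Lambda+1}$ contains an action $a_0$ of finite level. Put $s_0=\Lambda+1$.

Given an action $a_i$ of finite level in $b^{s_i}$ with $s_i>1$, let $j_i$ be the scale at which it was chosen in epoch $s_i-1$. By (b), there is an action $a_{i+1}$ in some $b^{s_{i+1}}$ with
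$$\ell(a_{i+1})<\ell(a_i),\qquad1\le s_i-s_{i+1}\le R^{j_i}.$$
Continue until $s_k=1$. Summing gives $\Lambda\le\sum_{i<k}R^{j_i}$.

The actions $a_i$ are distinct because their levels strictly decrease. By Step 3, each $a_i$ with $i<k$ occupies a position in the prefix of a list of scale $j_i$. Distinct actions occupy distinct positions. Hence $\sum_{i<k}R^{j_i}\le Z<\Lambda$, a contradiction.

The run therefore ends at a $\Delta$-rationalizable profile, and (a) preserves this property. The total failure probability is at most $\delta$.

Finally, $J\le15/\Delta$ and $R=O(N^2\log^2(2K)/\Delta^6)$. The number of rounds is
$$PGmd=O\!\left(P\cdot\frac{NKV}{\Delta^2}\log^3\frac2\Delta\,\log\frac{NKP}\delta\right),$$
which gives the stated bound. ∎

## 8 Conclusion

Identical uncoupled agents can approach rationalizability at the optimal last-iterate rate $1/t$, up to logarithms. For $2\le L=O(N)$, the number of rounds they need is $\tilde\Theta(LNK/\Delta^2)$ in the parameter range of Theorem 1. This covers all $L\ge2$ when $K$ is bounded. For long eliminations with a large gap, they can do much better.

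Several questions remain. For general parameters, we have only shown that the number of rounds lies between
$$\min\{L,N\}\frac{NK}{\Delta^2}\qquad\text{and}\qquad\min\Big\{L,\Big(\frac{N\log(2K)}\Delta\Big)^{O(1/\Delta)}\Big\}\frac{NK}{\Delta^2},$$
up to logarithmic factors. In particular, we do not know whether two agents can always succeed in $\tilde O(K/\Delta^2)$ rounds. Theorem 1 also relies on uncoupledness: a central observer could identify the guards by watching which deviations cancel a known bonus. The centralized complexity for $L\le N$ thus remains open. Finally, our guarantees concern self-play, and we prove no regret bound against adversarial opponents.

## References

- I. Althöfer. On sparse approximations to randomized strategies and convex combinations. *Linear Algebra Appl.*, 1994.
- B. D. Bernheim. Rationalizable strategic behavior. *Econometrica*, 1984.
- Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. *NeurIPS*, 2023.
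- M. Cortez, M. Eichhorn, C. L. Yu. Staggered rollout designs enable causal inference under interference without network knowledge. *NeurIPS*, 2022.
- Y. Dagan, C. Daskalakis, M. Fishelson, N. Golowich. From external to swap regret 2.0. *STOC*, 2024.
- E. Even-Dar, S. Mannor, Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. *JMLR*, 2006.
- C. Fiegel, P. Ménard, T. Kozuno, M. Valko, V. Perchet. The harder path: Last iterate convergence for uncoupled learning in zero-sum games with bandit feedback. 2025. arXiv:2604.16087.
- D. Foster, H. P. Young. Regret testing: Learning to play Nash equilibrium without knowing you have an opponent. *Theoretical Economics*, 2006.
- Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. *Games Econ. Behav.*, 1999.
- T. L. Lai, H. Robbins. Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.*, 1985.
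- T. Lattimore, C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
- R. Lipton, N. Young. Simple strategies for large zero-sum games with applications to complexity theory. *STOC*, 1994.
- J. Liu, Y. Li, R. Wang, L. F. Yang. Uniform last-iterate guarantee for bandits and reinforcement learning. arXiv:2402.12711, 2024.
- A. Nemirovsky, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
- N. Nisan, E. Zerah. Domination-avoiding learning agents cannot collude. arXiv:2606.01275, 2026.
- D. Pearce. Rationalizable strategic behavior and the problem of perfection. *Econometrica*, 1984.
- B. Peng, A. Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. *STOC*, 2024.
- G. Piliouras, I. Gemp, S. Liu, L. Marris. Paradoxes of game theoretic equilibria and price of anarchy. arXiv:2607.11752, 2026.
- Y. Wang, D. Kong, Y. Bai, C. Jin. Learning rationalizable equilibria in multiplayer games. *ICLR*, 2023. arXiv:2210.11402.
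- J. Wu, H. Xu, F. Yao. Uncoupled bandit learning towards rationalizability: Benchmarks, barriers, and algorithms. arXiv:2111.05486, 2021.

## Appendix A: Omitted Proof in Section 5

*Proof of Proposition 1.* For each agent $n$ and each $a\ne0$, let $e_{n,a}$ be the profile in which $n$ plays $a$ and everyone else plays $0$. Obtain $\mathcal G^{n,a}$ from $\mathcal G_0$ by adding $2\Delta$ to $u_n(e_{n,a})$. This game has $L\le2$, and the all-zero profile is not $\Delta$-rationalizable in it.

If the limit superior is infinite in $\mathcal G_0$ or in one of these games, we are done. Otherwise, in each of them, the expected number of non-rationalizable rounds up to $T$ is $O(\log T)$.

Let $P_0$ and $P'$ be the laws of the first $T$ rounds in $\mathcal G_0$ and $\mathcal G^{n,a}$. Let $A$ be the event that the all-zero profile is played at most $T/2$ times. Markov's inequality gives
$$P_0(A)+P'(A^c)=O(\log T/T).$$
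The Bretagnolle–Huber inequality (Lattimore and Szepesvári, 2020, Theorem 14.2) states that the left side is at least $\frac12e^{-\mathrm{KL}(P_0\|P')}$. Hence $\mathrm{KL}(P_0\|P')\ge(1-o(1))\ln T$.

By the chain rule, this divergence equals the expected number of visits to $e_{n,a}$ under $P_0$, multiplied by
$$\mathrm{kl}(\tfrac12\,\|\,\tfrac12+2\Delta)=-\tfrac12\ln(1-16\Delta^2)\le11\Delta^2.$$
The $N(K-1)$ profiles $e_{n,a}$ are distinct, and each contains a dominated action of $\mathcal G_0$. Therefore
$$X(T)\ge(1-o(1))\frac{N(K-1)}{11\Delta^2}\ln T,$$
which implies the claimed limit superior in $\mathcal G_0$. ∎

## Appendix B: Omitted Proof in Section 6

*Proof of Lemma 2.* Condition on the history before the probe, and fix an agent $n$ and an action $a\in S_n$.

**Bias.** Let $\mathbf e_a$ denote the point mass at $a$. In round $j$ of a cycle, opponent $i$ independently plays the mixed strategy $\mathbf e_{b_i}+z_jg_i$, where
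$$g_i=q\sum_{a'\in S_i}(\mathbf e_{a'}-\mathbf e_{b_i}),\qquad\|g_i\|_1\le2Kq.$$
Define the polynomial
$$f(z)=u_n\big(a,(\mathbf e_{b_i}+zg_i)_{i\ne n}\big).$$
Then $f(0)=u_n(a,b_{-n})$, and each $\mathbf e_{b_i}+zg_i$ is a probability vector for $z\in[0,1]$.

By multilinearity, $f^{(d)}$ is a sum of at most $N^d$ terms. Each term replaces $d$ of the mixed strategies by the corresponding $g_i$. Thus $|f^{(d)}|\le(2NKq)^d\le2^{-d}$ on $[0,1]$. The remainder formula for Lagrange interpolation gives
$$\Big|f(0)-\sum_jc_jf(z_j)\Big|\le\frac{2^{-d}}{d!}\prod_jz_j\le\frac\alpha2.\tag{8}$$

**Variance.** Factoring $i^2-j^2=(i-j)(i+j)$ in the definition of $c_j$ yields
$$c_j=(-1)^{j-1}\frac{2(d!)^2}{(d-j)!\,(d+j)!},\qquad\text{so }|c_j|\le2.$$
Given the past, the contribution of a round of type $j$ to $Y_a$ has mean $c_jf(z_j)/m$ and second moment at most $c_j^2V/(m^2z_jq)$. The centered contributions are martingale differences. Hence, conditionally on all earlier groups, $Y_a$ has mean $\sum_jc_jf(z_j)$ and variance at most
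$$\frac V{mq}\sum_{j=1}^d\frac{4d^2}{j^2}\le\frac{7d^2V}{mq}\le\frac{\alpha^2}{32}.$$

**Confidence.** Call a group *bad* if $|Y_a-f(0)|>\alpha$. By (8) and Chebyshev's inequality, each group is bad with conditional probability at most $1/8$. The median has error above $\alpha$ only if at least $G/2$ groups are bad. A union bound over sets of groups bounds this probability by $2^G8^{-G/2}=2^{-G/2}$. A final union bound over the at most $NK$ pairs $(n,a)$ proves the lemma. ∎
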